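\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fP}{\mathfrak P}

\title[A short proof of the subbilinear decomposition]
{A short proof of the subbilinear decomposition for commutators related to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, commutator, Hardy space, $BMO$, atom, Calder\'on reproducing formula}
\subjclass[2010]{Primary: 42B35, 35J10 \quad Secondary: 42B20}

\begin{document}

\begin{abstract}
Consider $L=-\Delta+V$ on $\Rd$, $d\geq3$, with a nonzero potential $0\le V\in RH_{d/2}$. Ky proved that for every $T$ in a class $\mathcal K_L$ of sublinear operators,
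$$|T(\fS(f,b))|-\fR(f,b)\le |[b,T](f)|\le \fR(f,b)+|T(\fS(f,b))|,$$
where $\fR$ and $\fS$ are bounded from $H^1_L\times BMO$ into $L^1$, $\fR$ is subbilinear, and $\fS$ is bilinear and independent of $T$. We give a short direct proof of this theorem and of its version for linear $T$. Our operator $\fS$ is a single Littlewood--Paley integral, stopped at a fixed multiple of the critical radius. The proof uses no wavelets, no partition of unity, no decomposition theorem for $H^1\times BMO$ and no reduction to the case $L=-\Delta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commutator
$$[b,T](f)=bT(f)-T(bf)$$
of a Calder\'on--Zygmund operator $T$ with a function $b\in BMO(\Rd)$ is bounded on $L^p(\Rd)$, $1<p<\infty$, by the theorem of Coifman, Rochberg and Weiss \cite{CRW}. For $f\in H^1(\Rd)$ it may fail to be integrable. Ky \cite{Ky13} showed that one bilinear expression in $f$ and $b$, the same for all $T$, accounts for this failure.

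Now let $L=-\Delta+V$ on $\Rd$, $d\ge3$, where $0\le V\in RH_{d/2}$ and $V\neq0$. The natural endpoint space is then the Hardy space $H^1_L$ of Dziuba\'nski and Zienkiewicz \cite{DZ}. On it, the commutators of the Riesz transforms of $L$ are of weak type but in general not of strong type \cite{LP}. In \cite{Ky15}, Ky introduced a class $\mathcal K_L$ of sublinear operators which includes these Riesz transforms and the maximal and square functions of $L$. His main theorem says that every $T\in\mathcal K_L$ satisfies
\begin{equation}\label{sub}
|T(\fS(f,b))|-\fR(f,b)\le |[b,T](f)|\le \fR(f,b)+|T(\fS(f,b))|.
\end{equation}
Here $\fS$ is bilinear and independent of $T$, $\fR$ is subbilinear, and both are bounded from $H^1_L\times BMO$ into $L^1$. For linear $T$ there is a bilinear $\fR$ with
\begin{equation}\label{bil}
[b,T](f)=\fR(f,b)+T(\fS(f,b)).
\end{equation}

The proof in \cite{Ky15} has several layers. A partition of unity and Goldberg's local Hardy spaces give a linear map $\mathfrak H:H^1_L\to H^1$. The commutator of $f-\mathfrak H(f)$ is estimated through local atomic decompositions. The commutator of $\mathfrak H(f)$ is handled by the main theorem of \cite{Ky13}. That theorem rests in turn on the wavelet characterizations of $H^1$ and $BMO$ and on the splitting of a product into four bilinear terms due to Bonami, Grellier and Ky \cite{BGK}. Wavelets are still the tool in recent decompositions of commutators such as \cite{ZFC}. Bui, Duong and Ky \cite{BDK} treat a class similar to $\mathcal K_L$ on spaces of homogeneous type, but their main theorems are norm estimates and do not provide a bilinear $\fS$.

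\begin{Question}
Can \eqref{sub} and \eqref{bil} be read off directly from the atoms of $H^1_L$?
\end{Question}

We show that they can. In place of the wavelet operator of \cite{Ky15} we take
\begin{equation}\label{S}
\fS(f,b)(x)=-\int_0^{\tau(x)}Q_tf(x)\,Q_tb(x)\,\frac{dt}{t},
\end{equation}
where $\int_0^\infty Q_t^2\,dt/t=I$ is a Calder\'on formula with a compactly supported kernel and $\tau$ is a small multiple of the critical radius of $L$. The proof comes down to one estimate, for an atom $a$ related to a ball $B$:
\begin{equation}\label{key0}
\|(b-b_B)a+\fS(a,b)\|_{H^1_L}\le C\|b\|_{BMO}.
\end{equation}
The contribution of the scale $t$ to this function is
$$(b-b_B)\,Q_t^2a-\chi_{\{\tau>t\}}\,Q_ta\,Q_tb .$$
If the cut-off equals $1$ on the ball that carries this contribution, its integral is zero, because $Q_t$ is symmetric. If not, that ball is at least of critical size, and $H^1_L$ requires no cancellation on it. So only size estimates are needed, and the sharp cut-off does no harm. Besides the atomic decomposition of $H^1_L$ and Shen's inequality for the critical radius, we use just the John--Nirenberg inequality and the $L^4$ bound for the classical square function.

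Several ideas are borrowed. Removing the diagonal part of a product in order to land in a Hardy space is the renormalization of Coifman, Dobyinsky and Meyer \cite{CDM}, which was brought to $H^1\times BMO$ in \cite{BGK}. For martingale versions see \cite{BXZZ,BJXYZ}. Integrals such as \eqref{S}, without the variable cut-off, are standard in the theory of paraproducts \cite{CM,AR}. The plan of comparing a paraproduct with $b_Ba$ on each atom, and the shape of our remainder, follow \cite{BGK,Ky13}. Truncating $b$ is the usual device from the proof of $H^1$--$BMO$ duality. What we add is the choice \eqref{S} and the direct proof of \eqref{key0} by the above alternative. The $H^1_L\to H^1_L$ estimates of \cite{Ky15} are proved there independently of \eqref{sub}, and we do not discuss them.

Section 2 collects the background, and Section 3 states the two theorems. In Section 4 we deduce them from two key lemmas, which are proved in Section 5. Section 6, on which the earlier sections do not depend, gives the weak type estimate and compares the possible definitions of the commutator.

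All function spaces are over $\Rd$, and $L^\infty_c$ is the space of bounded functions with compact support. For a ball $B=B(x_0,r)$ we write $sB=B(x_0,sr)$, and $b_B$ is the mean of $b$ over $B$. Constants $C$ may depend on $d$, $V$, the function $\psi$ fixed below, and $T$.

\section{Some preliminaries and notation}

The assumption $V\in RH_{d/2}$ means that $((V^{d/2})_B)^{2/d}\le CV_B$ for all balls $B$. The critical radius is
$$\rho(x)=\sup\Big\{r>0:\ r^{2-d}\int_{B(x,r)}V\le1\Big\}\in(0,\infty).$$
Shen \cite[Lemma 1.4]{Sh} proved that $\rho(y)\le\kappa\rho(x)(1+|x-y|/\rho(x))^{\theta}$ for some $\kappa\ge1$ and $\theta\in(0,1)$. We need only the consequence
\begin{equation}\label{shen}
\rho(y)\le\kappa\big(\rho(x)+|x-y|\big),\qquad x,y\in\Rd,
\end{equation}
and we set $\tau=\rho/(6\kappa)$.

The Hardy space $H^1_L$ has the norm $\|f\|_{H^1_L}=\|\mathcal M_Lf\|_{L^1}$, where $\mathcal M_Lf=\sup_{t>0}|e^{-tL}f|$. It is a Banach space continuously embedded in $L^1$. An \emph{$(H^1_L,q)$-atom} related to $B=B(x_0,r)$, where $r<\rho(x_0)$, is a function $a$ which vanishes outside $B$ and satisfies
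$$\|a\|_{L^q}\le|B|^{1/q-1},\qquad \int a=0\quad\text{if } r<\rho(x_0)/4 .$$
The word \emph{atom} alone will refer to $q=\infty$.

\begin{Theorem}[\cite{DZ}; see \cite{YZ} for this form]\label{atomic}
Fix $q\in(1,\infty]$. The space $H^1_L$ consists of the sums $f=\sum_j\lambda_ja_j$, convergent in $L^1$, of $(H^1_L,q)$-atoms with $\sum_j|\lambda_j|<\infty$. The infimum of $\sum_j|\lambda_j|$ over all such representations is comparable to $\|f\|_{H^1_L}$.
\end{Theorem}

The following consequence is standard.

\begin{Lemma}\label{block}
Let $u\in L^2$ vanish outside a ball $B$ of radius $s$. Assume that either $\int u=0$, or $\tau(x)\le s$ for some $x\in B$. Then
$$\|u\|_{H^1_L}\le C|B|^{1/2}\|u\|_{L^2}.$$
\end{Lemma}

\begin{proof}
If $\tau>s$ on $B$, then $\int u=0$, and $u$ is $|B|^{1/2}\|u\|_{L^2}$ times an $(H^1_L,2)$-atom. Otherwise $\rho\le Cs$ on $B$, by \eqref{shen}. Vitali's lemma covers $B$ by balls $B_i=B(x_i,\rho(x_i)/2)$, $x_i\in B$, with the $\frac15B_i$ disjoint. Thus $\sum_i|B_i|\le C|B|$. Write $u=\sum_iu_i$, where the $u_i$ live on disjoint subsets of the $B_i$. Each $u_i$ is $|B_i|^{1/2}\|u_i\|_{L^2}$ times an $(H^1_L,2)$-atom, and the Cauchy--Schwarz inequality gives the claim.
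\end{proof}

In particular $L^\infty_c\subset H^1_L$. This subspace is dense, since it contains the atoms.

Fix a real radial function $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=0$, normalized so that $\int_0^\infty\widehat\psi(t\xi)^2\,dt/t=1$ for $\xi\ne0$. For $f\in L^1_{\rm loc}$ put
$$Q_tf=\psi_t*f,\qquad \psi_t=t^{-d}\psi(\cdot/t),\qquad Gf=\Big(\int_0^\infty|Q_tf|^2\,\frac{dt}t\Big)^{1/2}.$$
Plancherel's theorem gives Calder\'on's formula
\begin{equation}\label{calderon}
f=\int_0^\infty Q_t^2f\,\frac{dt}t,\qquad f\in L^2,
\end{equation}
as an improper integral in $L^2$. We shall use the Littlewood--Paley inequality \cite[Chapter I]{St}
\begin{equation}\label{LP}
\|Gf\|_{L^4}\le C\|f\|_{L^4}.
\end{equation}
Finally, the John--Nirenberg inequality \cite[Chapter IV]{St} and the bound $|b_{2B}-b_B|\le2^d\|b\|_{BMO}$ give
\begin{equation}\label{JN}
\|b-b_B\|_{L^4(2^kB)}\le Ck\,|2^kB|^{1/4}\|b\|_{BMO},\qquad k\ge1.
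\end{equation}

\section{Statement of the results}

\subsection{The class $\mathcal K_L$ and its commutators}

An operator $T$ is \emph{sublinear} if $|T(\alpha f+\beta g)|\le|\alpha||Tf|+|\beta||Tg|$ almost everywhere. An operator of two variables is \emph{subbilinear} if it is sublinear in each. The class $\mathcal K_L$ of \cite{Ky15} consists of the bounded sublinear operators $T:H^1_L\to L^1$ such that, for some $q\in(1,\infty]$ and $\varepsilon>0$,
\begin{equation}\label{K}
\|(b-b_B)Ta\|_{L^1}\le C\|b\|_{BMO}
\end{equation}
whenever $b\in BMO$, $a$ is supported in $B=B(x_0,r)$, $\|a\|_{L^q}\le|B|^{1/q-1}$ and $|\int a|\le(r/\rho(x_0))^\varepsilon$. If $a$ is an atom, then $4^{-\varepsilon}a$ meets these conditions. Hence \eqref{K} holds for atoms, and this is the only case we use.

The commutator is
\begin{equation}\label{comm}
[b,T](f)(x)=T\big(b(x)f-bf\big)(x).
\end{equation}
We make explicit two conventions that this formula requires.

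(a) \emph{The parameter $b(x)$.} Sublinearity gives
$$\big||T(zf-g)|-|T(z'f-g)|\big|\le|z-z'||Tf|.$$
Using this for $z,z'$ in a countable dense subset of $\mathbb C$, we choose the version of $|T(zf-g)(x)|$ that is continuous in $z$ for almost every $x$. An inequality that holds almost everywhere for each $z$, with both sides continuous in $z$, may then be evaluated at $z=b(x)$.

(b) \emph{General $f$.} If $f\in L^\infty_c$, then $bf$ and $\fS(f,b)$ lie in $H^1_L$ (Lemma \ref{large}), so $[b,T](f)$ and $T(\fS(f,b))$ are defined as they stand. For other $f\in H^1_L$ the arguments may leave the domain of $T$, and, as in \cite{Ky15}, one proceeds by density. Take any $f_n\in L^\infty_c$ with $\sum_n\|f_n-f\|_{H^1_L}<\infty$. In \eqref{sub}, the terms $|[b,T](f)|$ and $|T(\fS(f,b))|$ stand for the pointwise upper limits of the same expressions for $f_n$. Identity \eqref{bil} means that $[b,T](f_n)-T(\fS(f_n,b))\to\fR(f,b)$ almost everywhere, so that one term converges exactly where the other does. The theorems hold for every choice of $(f_n)$, with the same $\fR$.

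Section 6 shows that the theorems also hold with the direct meaning of the two terms when $bf$ and $\fS(f,b)$ lie in $H^1_L$, and when $T$ is of weak type $(1,1)$ and $bf\in L^1$.

\subsection{The two decomposition theorems}

The following are Theorems 3.1 and 3.2 of \cite{Ky15}, with an explicit choice of $\fS$.

\begin{Theorem}[Subbilinear decomposition]\label{main}
Formula \eqref{S} defines a bounded bilinear operator $\fS:H^1_L\times BMO\to L^1$. To each $T\in\mathcal K_L$ corresponds a bounded subbilinear operator $\fR=\fR_T:H^1_L\times BMO\to L^1$ for which
$$|T(\fS(f,b))|-\fR(f,b)\le |[b,T](f)|\le \fR(f,b)+|T(\fS(f,b))|$$
almost everywhere, for all $f\in H^1_L$ and $b\in BMO$.
\end{Theorem}

\begin{Theorem}[Bilinear decomposition]\label{linear}
To each linear $T\in\mathcal K_L$ corresponds a bounded bilinear operator $\fR=\fR_T:H^1_L\times BMO\to L^1$ for which
$$[b,T](f)=\fR(f,b)+T(\fS(f,b)),\qquad f\in H^1_L,\ b\in BMO.$$
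\end{Theorem}

\section{Proof of the main results}

For $b\in BMO$ we write
$$\fS^*(f,b)(x)=\int_0^{\tau(x)}|Q_tf(x)\,Q_tb(x)|\,\frac{dt}t,\qquad \fP(f,b)=bf+\fS(f,b).$$
The proofs of the next two lemmas are postponed to Section 5.

\begin{Lemma}\label{large}
Let $f\in L^\infty$ vanish outside $B=B(x_0,r)$, where $r\ge\rho(x_0)/4$. Then
$$\|\fS^*(f,b)\|_{L^1}+\|\fS(f,b)\|_{H^1_L}+\|bf\|_{H^1_L}\le C|B|^{1/2}\|f\|_{L^4}\|b\|_{L^4(4B)}.$$
\end{Lemma}

\begin{Lemma}\label{key}
If $a$ is an atom related to $B$, then
$$\|\fS^*(a,b)\|_{L^1}+\|\fP(a,b)-b_Ba\|_{H^1_L}\le C\|b\|_{BMO}.$$
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Given $f\in H^1_L$, write $f=\sum_j\lambda_ja_j$, with atoms $a_j$ related to balls $B_j$ and $\sum_j|\lambda_j|\le C\|f\|_{H^1_L}$. Then $|Q_tf|\le\sum_j|\lambda_j||Q_ta_j|$ everywhere, so Lemma \ref{key} gives
\begin{equation}\label{Sbound}
\|\fS^*(f,b)\|_{L^1}\le C\|f\|_{H^1_L}\|b\|_{BMO}.
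\end{equation}
Thus \eqref{S} converges absolutely almost everywhere and defines a bounded bilinear operator.

Whenever $f$ and $\fP(f,b)$ belong to $H^1_L$, set
\begin{equation}\label{R}
\fR(f,b)(x)=\big|T\big(b(x)f-\fP(f,b)\big)(x)\big|.
\end{equation}
By Lemma \ref{large}, this defines $\fR$ on $L^\infty_c\times BMO$. It is subbilinear there, since the argument of $T$ is bilinear. It satisfies \eqref{sub} there, since
$$b(x)f-bf=\big(b(x)f-\fP(f,b)\big)+\fS(f,b).$$
It remains to prove
\begin{equation}\label{Rbound}
\|\fR(f,b)\|_{L^1}\le C\|f\|_{H^1_L}\|b\|_{BMO}
\end{equation}
and to pass to the limit.

\emph{Step 1: $b\in L^\infty$ and $f\in H^1_L$.} Decompose $f$ as above and put $h_j=\fP(a_j,b)-b_{B_j}a_j$. The map $\fP(\cdot,b)$ is continuous from $H^1_L$ into $L^1$. Hence, for each $z\in\mathbb C$,
$$zf-\fP(f,b)=\sum_j\lambda_j\big((z-b_{B_j})a_j-h_j\big).$$
The series converges in $H^1_L$, by Lemma \ref{key} and because $|b_{B_j}|\le\|b\|_{L^\infty}$. So $\fP(f,b)\in H^1_L$, and the images under $T$ of the tails of the series tend to $0$ in $L^1$. Applying sublinearity and then putting $z=b(x)$, we obtain
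$$\fR(f,b)\le\sum_j|\lambda_j|\big(|b-b_{B_j}||Ta_j|+|Th_j|\big).$$
Now \eqref{K} and Lemma \ref{key} give \eqref{Rbound}.

\emph{Step 2: $b\in BMO$ and $f\in L^\infty_c$.} Let $b^{(N)}(x)$ be the point of the disc $\{|z|\le N\}$ nearest to $b(x)$, and let $\beta_N=b-b^{(N)}$. The projection onto a disc is $1$-Lipschitz, so $\|b^{(N)}\|_{BMO}\le2\|b\|_{BMO}$. Also $|\beta_N|\le|b|$, and $\beta_N\to0$ pointwise and in $L^4_{\rm loc}$. By Lemma \ref{large}, $\fP(f,\beta_N)\to0$ in $H^1_L$. Therefore the last two terms in
$$\fR(f,b)\le\fR(f,b^{(N)})+|\beta_N||Tf|+|T(\fP(f,\beta_N))|$$
tend to $0$ almost everywhere along a subsequence. Step 1 and Fatou's lemma give \eqref{Rbound}.

\emph{Step 3: density.} We have $|\fR(f,b)-\fR(g,b)|\le\fR(f-g,b)$. By \eqref{Rbound}, $\fR$ therefore extends from $L^\infty_c\times BMO$ to a bounded subbilinear operator on $H^1_L\times BMO$. If $f_n\in L^\infty_c$ and $\sum_n\|f_n-f\|_{H^1_L}<\infty$, then $\fR(f_n,b)\to\fR(f,b)$ almost everywhere. So \eqref{sub} passes from $f_n$ to $f$.
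\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
On $L^\infty_c\times BMO$ take $\fR(f,b)=bTf-T(\fP(f,b))$. This is bilinear and satisfies \eqref{bil}. Its modulus is \eqref{R}, so it obeys \eqref{Rbound}, and we conclude as in Step 3.
\end{proof}

\section{Proof of the key lemmas}

\begin{proof}[\bf Proof of Lemma \ref{large}]
Suppose that $t<\tau(x)$ and $Q_tf(x)\ne0$. Then $|x-x_0|<r+t$, and \eqref{shen} gives
$$6t<\rho(x)/\kappa\le\rho(x_0)+|x-x_0|<5r+t.$$
Hence $t<r$ and $B(x,t)\subset4B$. By the Cauchy--Schwarz inequality in $t$,
$$\fS^*(f,b)\le\chi_{4B}\,Gf\cdot G(b\chi_{4B}).$$
So $\fS^*(f,b)$, $\fS(f,b)$ and $bf$ vanish outside $4B$. By H\"older's inequality and \eqref{LP}, their $L^2$ norms are at most $C\|f\|_{L^4}\|b\|_{L^4(4B)}$. This gives the $L^1$ bound. Since $\tau(x_0)\le4r$, Lemma \ref{block} gives the two $H^1_L$ bounds.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{key}]
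Since $Q_t$ annihilates constants, we may assume that $b_B=0$ and $\|b\|_{BMO}=1$. Let $B=B(x_0,r)$. If $r\ge\rho(x_0)/4$, the claim follows from Lemma \ref{large} and \eqref{JN}. So assume that $r<\rho(x_0)/4$, and hence $\int a=0$.

Put $I_0=(0,r]$ and $I_k=(2^{k-1}r,2^kr]$ for $k\ge1$. For $k\ge0$ let $D_k=2^{k+2}B$ and
$$u_k=\int_{I_k}Q_t^2a\,\frac{dt}t,\qquad g_k=\Big(\int_{I_k}|Q_ta|^2\,\frac{dt}t\Big)^{1/2},$$
$$v_k=\int_{I_k}\chi_{\{\tau>t\}}\,Q_ta\,Q_tb\,\frac{dt}t,\qquad v_k^*=\int_{I_k}|Q_ta\,Q_tb|\,\frac{dt}t .$$
For $t\in I_k$ we have $B(x_0,r+2t)\subset D_k$. So these four functions vanish outside $D_k$, and $b$ may be replaced by $b\chi_{D_k}$ in $v_k$ and $v_k^*$. By \eqref{calderon}, $a=\sum_ku_k$ in $L^2$.

\emph{Size.} For $k\ge1$ and $t\in I_k$,
$$|Q_ta(x)|=\Big|\int_B\big(\psi_t(x-y)-\psi_t(x-x_0)\big)a(y)\,dy\Big|\le\frac{Cr}{t^{d+1}}\le\frac{C2^{-k}}{|D_k|}.$$
The same bound follows for $Q_t^2a$, and then for $u_k$ and $g_k$. Consequently $u_0=a-\sum_{k\ge1}u_k$ is bounded by $C|B|^{-1}$. Moreover $\|g_0\|_{L^4}\le C\|a\|_{L^4}$ by \eqref{LP}. Thus
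$$\|u_k\|_{L^4}+\|g_k\|_{L^4}\le C2^{-k}|D_k|^{-3/4},\qquad k\ge0.$$
Since $|v_k|\le v_k^*\le g_k\,G(b\chi_{D_k})$, H\"older's inequality, \eqref{LP} and \eqref{JN} yield
\begin{equation}\label{size}
\|bu_k\|_{L^2}+\|v_k^*\|_{L^2}\le C(k+1)2^{-k}|D_k|^{-1/2}.
\end{equation}
In particular $\|\fS^*(a,b)\|_{L^1}\le\sum_k\|v_k^*\|_{L^1}\le C$, and
$$\fP(a,b)=\sum_{k\ge0}(bu_k-v_k)$$
almost everywhere and in $L^1$.

\emph{Cancellation.} Fix $k$, and suppose that $\tau>2^{k+2}r$ throughout $D_k$. Then the cut-off in $v_k$ can be dropped. As $\psi$ is even,
$$\int bu_k\,dx=\int_{I_k}\int b\chi_{D_k}\,Q_t^2a\,dx\,\frac{dt}t
=\int_{I_k}\int Q_t(b\chi_{D_k})\,Q_ta\,dx\,\frac{dt}t=\int v_k\,dx .$$
The first equality holds because the integral defining $u_k$ converges in $L^2$, and the last because $v_k^*\in L^1$. So either $bu_k-v_k$ has integral zero, or $\tau$ is at most the radius of $D_k$ at some point of $D_k$. In both cases Lemma \ref{block} applies, and \eqref{size} gives
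\[
\|\fP(a,b)\|_{H^1_L}\le\sum_{k\ge0}\|bu_k-v_k\|_{H^1_L}\le C\sum_{k\ge0}(k+1)2^{-k}\le C.\qedhere
\]
\end{proof}

\section{Some applications}

We recover the weak type estimate of \cite[Proposition 3.1]{Ky15}, and check that the definition by density is consistent with the direct one.

\begin{Proposition}\label{weak}
Let $T\in\mathcal K_L$ be defined and sublinear on $L^1$, and of weak type $(1,1)$. Let $f\in H^1_L$ and $b\in BMO$. Then the upper limits in convention {\rm(b)} are almost everywhere limits, independent of $(f_n)$, and
\begin{equation}\label{weakbound}
\|[b,T](f)\|_{L^{1,\infty}}\le C\|f\|_{H^1_L}\|b\|_{BMO}.
\end{equation}
The term $|T(\fS(f,b))|$ has its direct value. So does $|[b,T](f)|$ if $bf\in L^1$.
\end{Proposition}

\begin{proof}
For $f\in L^\infty_c$, \eqref{weakbound} follows from Theorem \ref{main}. By sublinearity, $f\mapsto|[b,T](f)|$ extends to a Lipschitz map from $H^1_L$ into $L^{1,\infty}$. The map $f\mapsto|T(\fS(f,b))|$ is Lipschitz as well, by \eqref{Sbound}. The Borel--Cantelli lemma gives convergence almost everywhere along $(f_n)$.

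For the last assertion, consider the vector space $E=\{f\in H^1_L:bf\in L^1\}$, on which \eqref{comm} and \eqref{R} make sense directly. Let $f\in E$, and let $\beta_N$ be as in Step 2. Then $\beta_Nf\to0$ in $L^1$ by dominated convergence. Also $\fS(f,\beta_N)\to0$ in $L^1$: this holds on $L^\infty_c$ by Lemma \ref{large}, and extends to $H^1_L$ by \eqref{Sbound}. Hence $T(\fP(f,\beta_N))\to0$ in measure, which is all that Step 2 needs. So the directly defined expressions satisfy \eqref{Rbound} and \eqref{weakbound} on $E$. Applying these bounds to $f-f_n$ shows that they agree with their extensions by density.
\end{proof}

For linear $T$ the same argument works without absolute values.

\begin{Remark}
Let $T\in\mathcal K_L$ be arbitrary, and suppose that $f$, $bf$ and $\fS(f,b)$ all lie in $H^1_L$. Then \eqref{sub} and, for linear $T$, \eqref{bil} hold with the direct meaning of their terms. As in the last proof, it is enough to run Step 2 on the vector space of such $f$, and for this to show that $\fP(f,\beta_N)\to0$ in $H^1_L$.

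We use the basic example $\mathcal M_L$, which is of weak type $(1,1)$ and belongs to $\mathcal K_L$ \cite[Proposition 4.3]{Ky15}. By the last proof, \eqref{R} is valid for $\mathcal M_L$ and the pair $(f,\beta)$ whenever $\beta\in BMO$ and $\beta f\in L^1$. Hence
$$\big|\mathcal M_L(\fP(f,\beta))-|\beta|\mathcal M_Lf\big|\le\fR_{\mathcal M_L}(f,\beta)\le\mathcal M_L(\fP(f,\beta))+|\beta|\mathcal M_Lf .$$
The choice $\beta=b$ shows that $b\,\mathcal M_Lf\in L^1$, so $\beta_N\mathcal M_Lf\to0$ in $L^1$. The right inequality and Lemma \ref{large} now give $\fR_{\mathcal M_L}(f,\beta_N)\to0$ in $L^1$ for $f\in L^\infty_c$. By \eqref{Rbound} and density, this holds for all $f\in H^1_L$. The left inequality then gives $\|\fP(f,\beta_N)\|_{H^1_L}\to0$.
\end{Remark}

\end{document}
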